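\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HC}{H_{\mathbb{C}}}
\newcommand{\ei}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\omb}{\omega_{\mathrm{b}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Optimal overrelaxation of iterative splitting schemes\\ for variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study projected successive overrelaxation (SOR), a standard solver for obstacle and complementarity problems. Its parameter is usually taken from the linear theory of Young and Kahan, although the available global estimates show no acceleration in the presence of constraints. We prove that the acceleration persists. For every Stieltjes matrix, every ordering of the unknowns and every separable convex term, $n$ sweeps with Young's parameter $\omb$ multiply the energy error by at most $6(\omb-1)^n$, from any feasible initial guess. For discrete obstacle problems, this lowers the guaranteed number of sweeps from order $h^{-2}$ to order $h^{-1}$. We determine the exact worst-case rate of this class for every parameter in $(0,2)$, and find that $\omb$ is its unique minimizer. For two blocks, including red--black orderings, we show that Young's linear rate itself remains valid up to an explicit parameter close to $\omb$. Overrelaxation is understood as a destabilized alternating minimization and is analyzed by means of a relative stability estimate over the whole iteration history. The same estimate gives a field-of-values convergence rate for general splittings of symmetric variational inequalities.
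\end{abstract}

\section{Introduction}\label{sec:intro}

Variational inequalities describe equilibria subject to unilateral constraints or nonsmooth constitutive laws. They arise in lubrication \cite{Cryer}, in contact, friction and plasticity \cite{GLT}, and in the pricing of American options \cite{WDH}. After discretization, one typically minimizes a quadratic energy plus a convex term that acts on each unknown separately. The linear complementarity problem is the best known example \cite{CPS}.

One of the oldest solvers for such problems is projected SOR, whose convergence for all relaxation parameters $\omega\in(0,2)$ was proved by Cryer \cite{Cryer}. It updates one unknown at a time, stores a single vector, and keeps all iterates feasible. Its practical value depends on the choice of $\omega$.

For linear systems this choice is well understood. Let $\rho<1$ be the spectral radius of the Jacobi iteration, and set
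\begin{equation}\label{eq:omb}
 \omb:=\frac{2}{1+\sqrt{1-\rho^2}}.
\end{equation}
Young \cite{Young} showed that, for consistently ordered matrices, $\omb$ is optimal and gives the spectral radius $\omb-1$. Kahan \cite{Kahan} obtained the bound $\sqrt{\omb-1}$ for Stieltjes matrices in an arbitrary ordering; see \cite{Varga}, and \cite{Eiermann} for the use of fields of values. In both cases, the number of sweeps per digit drops from order $(1-\rho)^{-1}$ to order $(1-\rho)^{-1/2}$.

These arguments rest on eigenvalues, which are not available once a projection is involved. Under strict complementarity, projected SOR eventually identifies the contact set and then behaves as a linear method \cite{Cryer}. This local result does not bound the time needed for the identification. The global theory is of a different kind. Convergence of general splittings is due to Mangasarian \cite{Mangasarian}, and linear convergence to Luo and Tseng \cite{LuoTseng}. Explicit rates come from comparison arguments for H-matrices \cite{Pang,CPS}, from subspace correction \cite{BTW}, and from the analysis of coordinate descent and alternating minimization \cite{BT,HWRL,Both}. None of them improves on the order $(1-\rho)^{-1}$ of the Gauss--Seidel method. Better guarantees are known for other algorithms, which add momentum variables \cite{CP,LLN} or coarse grids \cite{GK}. To our knowledge, it has remained open whether projected SOR itself is globally accelerated, and which parameter is optimal.

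We answer both questions with an idea from poromechanics. Both, Barnafi, Radu, Zunino and Quarteroni \cite{BBRZQ} analyzed a two-way split whose coupling is neither symmetric nor skew-symmetric. Instead of seeking a contraction, they summed the tested equations over the iteration index, treated the coupling terms in the sum as a whole, and bounded all later iterates relative to an earlier one. They called this \emph{relative stability}; a related summability criterion is used for adaptive finite elements \cite{CFPP}. Their analysis also showed that a symmetric coupling admits \emph{destabilization}, that is, a negative stabilization down to one half of the corresponding diagonal term. Overrelaxation is a destabilization of exactly this type, and a contraction estimate for the energy cannot detect its benefit (Remark~\ref{rem:onesweep}).

In this work, we develop a weighted form of relative stability that loses nothing in the rate. It gives three results, all valid from the first sweep on and with constants independent of the dimension, the data and the constraint.
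\begin{itemize}
\item[(i)] For a general splitting, the Rayleigh quotient bound for the spectral radius of the linear iteration is also a global rate for the variational inequality (Theorem~\ref{thm:general}).
\item[(ii)] For Stieltjes matrices in any ordering, we obtain the exact worst-case rate of projected SOR for each $\omega$. It is minimal at $\omb$, where it equals Kahan's bound (Theorem~\ref{thm:sor}).
\item[(iii)] For two blocks, the exact worst-case rate is Young's spectral radius for all $\omega$ up to an explicit $\omega_*<\omb$ (Theorem~\ref{thm:two}).
\end{itemize}
Some ingredients of the proof are known from other settings. Our test function is a multiplier of Zames--Falb type \cite{ZF}, in the weighted form used for gradient methods in \cite{LRP}. The comparison with a point that depends on the last iterate is borrowed from the analysis of subgradient methods \cite{SZ}. In the linear case, result (i) is a relative of Berger's power inequality for the numerical radius \cite{Pearcy}.

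Section~\ref{sec:model} introduces the model problem and Section~\ref{sec:splits} the schemes. Section~\ref{sec:analysis} contains the convergence analysis. In Section~\ref{sec:tests}, test cases prove the sharpness of the rates and illustrate their size. Section~\ref{sec:conclusion} concludes.

\section{The model problem}\label{sec:model}

\subsection{The general variational inequality}

Let $H$ be a real Hilbert space and $b\in H$. Let $A$ be a bounded, symmetric and coercive operator on $H$, and let $\varphi:H\to\mathbb{R}\cup\{+\infty\}$ be proper, convex and lower semicontinuous. We consider the unique minimizer $u^\star$ of
\[
 \J(u):=\tfrac12\ip{Au}{u}-\ip{b}{u}+\varphi(u).
\]
Equivalently: \textit{find $u^\star\in H$ such that $b-Au^\star\in\partial\varphi(u^\star)$.} If $\varphi$ is the indicator function of the nonnegative orthant in $\mathbb{R}^m$, this is the linear complementarity problem.

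We write $\|e\|_A^2:=\ip{Ae}{e}$ and define
\[
 \psi(e):=\varphi(u^\star+e)-\varphi(u^\star)-\ip{b-Au^\star}{e}.
\]
This function is convex and nonnegative, and $\psi(0)=0$. Errors are measured by the energy difference
\begin{equation}\label{eq:energy}
 \E(e):=\J(u^\star+e)-\J(u^\star)=\tfrac12\|e\|_A^2+\psi(e).
\end{equation}
All operators are extended to the complexification $\HC$, whose inner product is linear in the first argument. Real adjoints are denoted by $^\top$.

\subsection{Block structure}

For relaxation methods, we take $H=H_1\times\dots\times H_m$ and $\varphi(u)=\sum_i\varphi_i(u_i)$. We write $A=D-L-L^\top$, where $D$ is block diagonal with blocks $D_i$, and $L$ is strictly block lower triangular.

\begin{assumption}\label{ass:rho}
The number $\rho\in(0,1)$ satisfies $|\ip{Lv}{v}|\le\frac{\rho}{2}\ip{Dv}{v}$ for all $v\in\HC$.
\end{assumption}

The assumption covers the following two classes.

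\paragraph{Stieltjes matrices and H-matrices in any ordering.}
Let the blocks be scalar, and suppose that $D^{-1}|A-D|$ has spectral radius at most $\rho<1$. Here, absolute values are taken entrywise. Then
\[
 |\ip{Lv}{v}|\le\ip{|L|\,|v|}{|v|}=\tfrac12\ip{|A-D|\,|v|}{|v|}\le\tfrac{\rho}{2}\ip{Dv}{v}.
\]
For a Stieltjes matrix, that is, a symmetric positive definite matrix with nonpositive off-diagonal entries, one can take the spectral radius of the Jacobi iteration.

\paragraph{Two blocks.}
For $m=2$, Assumption~\ref{ass:rho} is equivalent to the strengthened Cauchy--Schwarz inequality
\[
 |\ip{A_{21}v_1}{v_2}|\le\rho\,\|v_1\|_{D_1}\|v_2\|_{D_2}.
\]
It holds for some $\rho<1$ because $A$ is bounded and coercive. No sign condition is needed. A red--black ordering is of this type, with one block per color.

\section{Splitting schemes and destabilized alternating minimization}\label{sec:splits}

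\subsection{General splittings}

Let $A=N-P$ with bounded operators $N$ and $P$.

\begin{assumption}\label{ass:regular}
The symmetric operator $R:=N+N^\top-A$ is coercive.
\end{assumption}

We start from any $u^0$ with $\varphi(u^0)<\infty$. Iteration $k\ge1$ reads: \textit{given $u^{k-1}$, find $u^k\in H$ such that}
\begin{equation}\label{eq:split}
 b+Pu^{k-1}-Nu^k\in\partial\varphi(u^k).
\end{equation}
Since $N$ is coercive, this variational inequality has a unique solution \cite{GLT}. The errors $e^k:=u^k-u^\star$ satisfy
\begin{equation}\label{eq:error}
 Pe^{k-1}-Ne^k\in\partial\psi(e^k).
\end{equation}

We recall that the energy does not increase. With $\delta:=e^{k-1}-e^k$, the subgradient in \eqref{eq:error} equals $P\delta-Ae^k$. Hence
\begin{equation}\label{eq:decay}
 \E(e^{k-1})-\E(e^k)\ge\ip{Ae^k}{\delta}+\tfrac12\ip{A\delta}{\delta}+\ip{P\delta-Ae^k}{\delta}=\tfrac12\ip{R\delta}{\delta}\ge0 .
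\end{equation}

\subsection{Overrelaxation as destabilization}

Fix $\omega\in(0,2)$. One sweep of SOR computes, for $i=1,\dots,m$,
\begin{equation}\label{eq:sor}
 u_i^k:=\argmin_{v\in H_i}\Big\{\J(u_1^k,\dots,u_{i-1}^k,v,u_{i+1}^{k-1},\dots,u_m^{k-1})
 +\frac12\Big(\frac1\omega-1\Big)\|v-u_i^{k-1}\|_{D_i}^2\Big\}.
\end{equation}
For $\omega=1$ this is alternating minimization. For $\omega>1$ the added term is negative, and its coefficient $1/\omega-1$ tends to $-1/2$ as $\omega\to2$. For the complementarity problem, \eqref{eq:sor} is Cryer's method
\[
 u_i^k=\max\Big\{0,\ (1-\omega)u_i^{k-1}+\frac{\omega}{a_{ii}}\Big(b_i-\sum_{j<i}a_{ij}u_j^k-\sum_{j>i}a_{ij}u_j^{k-1}\Big)\Big\}.
\]
The optimality conditions of \eqref{eq:sor} form the scheme \eqref{eq:split} with
\begin{equation}\label{eq:NP}
 N=\frac1\omega D-L,\qquad P=-\frac{\nu}{\omega}D+L^\top,\qquad R=\frac{2-\omega}{\omega}D,\qquad \nu:=\omega-1 .
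\end{equation}
In particular, Assumption~\ref{ass:regular} holds.

\begin{remark}[A single sweep shows no acceleration]\label{rem:onesweep}
Take $A=\left(\begin{smallmatrix}1&-\rho\\-\rho&1\end{smallmatrix}\right)$, $\varphi=0$ and $e^0=(\rho,1)$. One sweep gives $e^1=(\rho,\,1-\omega(1-\rho^2))$, and therefore
\[
 \E(e^1)/\E(e^0)=\rho^2+(\omega-1)^2(1-\rho^2).
\]
This ratio is at least $\rho^2$, and it grows with overrelaxation. An accelerated rate thus cannot come from an estimate of the form $\E(e^k)\le q\,\E(e^{k-1})$.
\end{remark}

\section{\textit{A priori} convergence analysis of the splitting schemes}\label{sec:analysis}

We proceed in two stages. First, we prove an abstract relative stability estimate under a condition on the linear part of the scheme alone. Second, we verify this condition for general splittings, for SOR in an arbitrary ordering, and for two blocks.

\subsection{An abstract criterion for weighted relative stability}

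In the next lemma, $N-P$ need not be symmetric. This freedom is used in Section~\ref{sec:two}.

\begin{lemma}[Weighted relative stability]\label{lem:main}
Let $N$ and $P$ be bounded operators on $H$, and set $M:=N-P$. Let $\psi:H\to[0,\infty]$ be convex with $\psi(0)=0$. Suppose that $t\in(0,1)$ satisfies
\begin{equation}\label{eq:symbol}
 \re\big[(1-t\bar z)\ip{(N-zP)v}{v}\big]\ge0\qquad\text{for all }v\in\HC\text{ and all }z\in\mathbb{C}\text{ with }|z|=t^{-1/2}.
\end{equation}
If $\psi(e^0)<\infty$ and \eqref{eq:error} holds for $k=1,\dots,n$, then
\begin{equation}\label{eq:main}
 \psi(e^n)+\tfrac12\ip{Me^n}{e^n}\le t^n\Big(2\psi(e^0)+2\ip{Me^0}{e^0}-\ip{Me^0}{e^n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The proof has five steps. The index $n\ge1$ is fixed throughout.

\paragraph{Shifted error equations.}
Set $w:=e^n/2$. Since $\partial\psi(e^n)$ is nonempty, $\psi(e^n)$ is finite. By convexity, $0\le\psi(w)\le\psi(e^n)/2$. Define
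\[
 d^k:=e^k-w\quad(0\le k\le n),\qquad \chi(d):=\psi(w+d)-\psi(w)+\ip{Mw}{d}.
\]
The function $\chi$ is convex, $\chi(0)=0$, and all values $\chi(d^k)$ are finite. By \eqref{eq:error},
\[
 Pd^{k-1}-Nd^k=Pe^{k-1}-Ne^k+Mw\in\partial\chi(d^k),\qquad 1\le k\le n .
\]

\paragraph{Testing with weighted increments.}
Let
\[
 T_k:=\ip{Nd^k-Pd^{k-1}}{d^k-td^{k-1}}.
\]
The subgradient inequality, followed by convexity and $\chi(0)=0$, gives
\[
 T_k\le\chi(td^{k-1})-\chi(d^k)\le t\chi(d^{k-1})-\chi(d^k),\qquad 1\le k\le n.
\]
After multiplication by $t^{-k}$, the right-hand sides telescope:
\begin{equation}\label{eq:upper}
 \sum_{k=1}^n t^{-k}T_k\le\chi(d^0)-t^{-n}\chi(d^n).
\end{equation}

\paragraph{Extending the history.}
We continue the sequence to all integers by
\[
 d^k:=d^0\quad(k<0),\qquad d^k:=t^{k-n}d^n\quad(k>n),
\]
and define $T_k$ by the same formula. The added vectors are not required to solve any equation. For $k>n$, the test function vanishes, so that $T_k=0$. For $k\le0$, we have $T_k=(1-t)\ip{Md^0}{d^0}$. Consequently,
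\begin{equation}\label{eq:extension}
 \sum_{k\in\mathbb{Z}}t^{-k}T_k=\ip{Md^0}{d^0}+\sum_{k=1}^nt^{-k}T_k .
\end{equation}

\paragraph{Positivity of the complete sum.}
The vectors $y^k:=t^{-k/2}d^k$ decay geometrically as $k\to\pm\infty$. They satisfy
\[
 t^{-k}T_k=\ip{Ny^k-t^{-1/2}Py^{k-1}}{y^k-t^{1/2}y^{k-1}}.
\]
Let $v(\theta):=\sum_ky^k\ei{\ii k\theta}$ and $z:=t^{-1/2}\ei{\ii\theta}$. The shifted sequence $(y^{k-1})_k$ has the transform $\ei{\ii\theta}v(\theta)$. Parseval's identity and \eqref{eq:symbol} therefore yield
\begin{equation}\label{eq:lower}
 \sum_{k\in\mathbb{Z}}t^{-k}T_k=\frac1{2\pi}\int_{-\pi}^{\pi}\re\big[(1-t\bar z)\ip{(N-zP)v(\theta)}{v(\theta)}\big]\,d\theta\ge0 .
\end{equation}

\paragraph{Evaluation at the end points.}
Combining \eqref{eq:upper}--\eqref{eq:lower}, we obtain
\[
 t^{-n}\chi(d^n)\le\chi(d^0)+\ip{Md^0}{d^0}.
\]
Since $d^n=w=e^n/2$, the two sides satisfy
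\begin{align*}
 \chi(d^n)&=\psi(e^n)-\psi(w)+\tfrac14\ip{Me^n}{e^n}\ge\tfrac12\psi(e^n)+\tfrac14\ip{Me^n}{e^n},\\
 \chi(d^0)+\ip{Md^0}{d^0}&=\psi(e^0)-\psi(w)+\ip{Me^0}{e^0-w}\le\psi(e^0)+\ip{Me^0}{e^0}-\tfrac12\ip{Me^0}{e^n}.
\end{align*}
Multiplication by $2t^n$ gives \eqref{eq:main}.
\end{proof}

\subsection{Convergence analysis of general splittings}

Every eigenvalue of the linear iteration $N^{-1}P$ is a quotient $\ip{Pv}{v}/\ip{Nv}{v}$. The next theorem shows that a bound on these quotients controls the nonlinear iteration as well. The term $\varphi$ need not be separable here.

\begin{theorem}[Field-of-values convergence rate]\label{thm:general}
Let Assumption~\ref{ass:regular} hold, and let $r\in(0,1)$ satisfy
\begin{equation}\label{eq:fov}
 |\ip{Pv}{v}|\le r\,|\ip{Nv}{v}|\qquad\text{for all }v\in\HC .
\end{equation}
Then the iterates of \eqref{eq:split} satisfy
\begin{equation}\label{eq:rate}
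 \E(e^n)\le6\,r^{2n}\,\E(e^0)\qquad\text{for all }n\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
We verify \eqref{eq:symbol} for $t=r^2$. Fix $v\in\HC$, and write $\xi:=\ip{Nv}{v}$ and $\zeta:=\ip{Pv}{v}$. Since $\xi-\zeta=\ip{Av}{v}$ is real, we have
\[
 \bar\xi+\zeta=2\re\xi-\ip{Av}{v}=\ip{Rv}{v}\ge0.
\]
For $|z|=t^{-1/2}$, it follows that
\[
 \re\big[(1-t\bar z)(\xi-z\zeta)\big]=\re(\xi+\zeta)-\re\big[z(\zeta+t\bar\xi)\big]\ge|\bar\xi+\zeta|-t^{-1/2}|\zeta+t\bar\xi| .
\]
The right-hand side is nonnegative, because by \eqref{eq:fov}
\[
 t\,|\bar\xi+\zeta|^2-|\zeta+t\bar\xi|^2=(1-t)\big(t|\xi|^2-|\zeta|^2\big)\ge0 .
\]

Lemma~\ref{lem:main} now applies with $M=A$. By \eqref{eq:energy}, the left-hand side of \eqref{eq:main} is $\E(e^n)$. On the right-hand side, $2\psi(e^0)+2\|e^0\|_A^2\le4\E(e^0)$. Moreover, \eqref{eq:decay} gives
\[
 |\ip{Ae^0}{e^n}|\le2\sqrt{\E(e^0)\E(e^n)}\le2\E(e^0).
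\]
This proves \eqref{eq:rate}.
\end{proof}

Any iterate can serve as the initial guess. Hence $\sum_{k>j}\E(e^k)\le\frac{6r^2}{1-r^2}\E(e^j)$ for all $j$, which is relative stability in the sense of \cite{BBRZQ}.

\begin{remark}[Relation to the one-sweep rate]\label{rem:xz}
In the notation of the proof, $|\xi|^2-|\zeta|^2=\ip{Av}{v}\ip{Rv}{v}$. Thus \eqref{eq:fov} always holds for some $r<1$, and the infimum of the admissible values satisfies
\[
 \frac1{1-r^2}=\sup_{v\ne0}\frac{|\ip{Nv}{v}|^2}{\ip{Av}{v}\ip{Rv}{v}} .
\]
For the one-sweep norm of the linear iteration, the corresponding identity is, cf.~\cite{XZ},
\[
 \frac1{1-\|N^{-1}P\|_A^2}=\sup_{v,w\ne0}\frac{|\ip{Nv}{w}|^2}{\ip{Aw}{w}\ip{Rv}{v}} .
\]
Summing over the history restricts this supremum to $w=v$, at the price of the factor $6$.
\end{remark}

\subsection{Convergence analysis of overrelaxation in an arbitrary ordering}

For $\omega\in(0,2)$, we define
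\begin{equation}\label{eq:r}
 r_+:=1-\frac{\omega(1-\rho)}{1-\omega\rho/2},\qquad
 r_-:=1-\frac{2-\omega}{1+\omega\rho/2},\qquad
 r(\omega,\rho):=\max\{r_+,r_-\}.
\end{equation}

\begin{theorem}[Exact worst-case rate and optimal parameter]\label{thm:sor}
Let $\rho\in(0,1)$ and $\omega\in(0,2)$.
\begin{itemize}
\item[(a)] Under Assumption~\ref{ass:rho}, the iterates of \eqref{eq:sor} satisfy
\[
 \E(e^n)\le6\,r(\omega,\rho)^{2n}\,\E(e^0)\qquad\text{for all }n\ge0.
\]
\item[(b)] The function $r(\cdot,\rho)$ takes values in $(0,1)$, and its unique minimizer is Young's parameter \eqref{eq:omb}. For $\omega=\omb$, the estimate in (a) reads
\begin{equation}\label{eq:optimal}
 \J(u^n)-\J(u^\star)\le6\,(\omb-1)^n\,\big(\J(u^0)-\J(u^\star)\big).
\end{equation}
\item[(c)] Let $0<r'<r(\omega,\rho)$. There are a complementarity problem, with a Stieltjes matrix of Jacobi spectral radius $\rho$, and a feasible initial guess such that
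\[
 \E(e^n)\ge(r')^{2n}\,\E(e^0)>0\qquad\text{for all }n\ge0.
\]
\end{itemize}
\end{theorem}

The examples in (c) never touch the constraint. In the worst case over this class, the convex term therefore causes no loss in the rate.

\begin{proof}
Set $\kappa:=\omega\rho/2<1$, and recall that $\nu=\omega-1$. Then
\begin{equation}\label{eq:rpm}
 r_+=\frac{\kappa-\nu}{1-\kappa},\qquad r_-=\frac{\kappa+\nu}{1+\kappa}.
\end{equation}

\paragraph{The field of values.}
Let $\ip{Dv}{v}=1$ and $\alpha:=\omega\ip{Lv}{v}$, so that $|\alpha|\le\kappa$. By \eqref{eq:NP},
\[
 \frac{|\ip{Pv}{v}|}{|\ip{Nv}{v}|}=\frac{|\bar\alpha-\nu|}{|1-\alpha|}=\Big|\frac{\alpha-\nu}{1-\alpha}\Big| .
\]
The M\"obius map $\alpha\mapsto(\alpha-\nu)/(1-\alpha)$ has real coefficients, is increasing on $[-\kappa,\kappa]$, and has its pole outside the disc $|\alpha|\le\kappa$. It maps this disc onto the disc with diameter $[-r_-,r_+]$. The largest modulus on the image is $r(\omega,\rho)$. This number is positive because the image is not a point, and it is less than $1$ by \eqref{eq:r}. Theorem~\ref{thm:general} gives (a).

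\paragraph{The optimal parameter.}
By \eqref{eq:r}, $r_+$ is strictly decreasing and $r_-$ is strictly increasing in $\omega$. By \eqref{eq:rpm}, they coincide if and only if $\kappa^2=\nu$. The only solution of this equation in $(0,2)$ is $\omega=\omb$, and there $r_+=r_-=\sqrt{\nu}$. This proves (b).

Part (c) is proved in Section~\ref{sec:ring}.
\end{proof}

\begin{remark}[Choice of the parameter in practice]
Assumption~\ref{ass:rho} remains true when $\rho$ is increased within $(0,1)$. An upper bound for the Jacobi spectral radius, obtained for instance from a Poincar\'e inequality, is therefore sufficient. No information on the contact set is needed.
\end{remark}

\begin{remark}[Matrices outside Assumption~\ref{ass:rho}]
For general $A$, let $\mu>0$ and $\Gamma>0$ satisfy $\ip{Av}{v}\ge\mu\ip{Dv}{v}$ and $|\ip{(D/2-L)v}{v}|^2\le\Gamma\ip{Av}{v}\ip{Dv}{v}$ on $\HC$. With $\varepsilon:=2/\omega-1$, we have $N=\frac\varepsilon2D+(D/2-L)$ and $R=\varepsilon D$. Remark~\ref{rem:xz} gives
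\[
 \frac1{1-r^2}\le\frac{\varepsilon}{4\mu}+\frac12+\frac{\Gamma}{\varepsilon}.
\]
For $\varepsilon=2\sqrt{\mu\Gamma}$, the right-hand side equals $\frac12+\sqrt{\Gamma/\mu}$. Bounds of this form are familiar from linear SSOR preconditioning \cite{Axelsson}.
\end{remark}

\subsection{Convergence analysis of the two-way split}\label{sec:two}

With two blocks, the first block lags half a sweep behind the second. Giving the blocks different weights exploits this lag and improves the rate. We define
\begin{equation}\label{eq:star}
 C_*:=\frac{1+\sqrt{1+3\rho^2}}{3\rho},\qquad
 r_*:=\Big(C_*-\sqrt{C_*^2-1}\Big)^2,\qquad
 \omega_*:=\frac{1-r_*}{1-\rho\sqrt{r_*}} .
\end{equation}

\begin{theorem}[Young's rate for two blocks]\label{thm:two}
Let $m=2$, let Assumption~\ref{ass:rho} hold, and let $0<\omega\le\omega_*$. Then Young's equation
\begin{equation}\label{eq:young}
 r+\omega-1=\omega\rho\sqrt r
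\end{equation}
has exactly one solution $r\in[r_*,1)$. The iterates of \eqref{eq:sor} satisfy
\[
 \E(e^n)\le\frac{18}{\gamma}\,r^{2n}\,\E(e^0)\quad\text{for all }n\ge0,\qquad\text{where}\quad
 \gamma:=\frac{1+r}2-\frac{1-r}{2\sqrt{1-\rho^2}}>0 .
\]
The rate $r$ cannot be improved.
\end{theorem}

For $\rho\to1$, a Taylor expansion of \eqref{eq:star} gives
\[
 2-\omega_*\sim3\sqrt{1-\rho},\qquad 1-r_*\sim2\sqrt{1-\rho},
\]
and at $\omega=\omega_*$ the constant $\gamma$ tends to $1-1/\sqrt2$. For comparison, $2-\omb\sim2\sqrt2\,\sqrt{1-\rho}$ and $1-r(\omb,\rho)\sim\sqrt2\,\sqrt{1-\rho}$.

\begin{proof}
We equip $H_i$ with the inner product induced by $D_i$, which changes neither the energy nor the iterates. Then $D=I$, and the only nonzero block $B$ of $L$ satisfies $\|B\|\le\rho$. We abbreviate $\sigma:=\sqrt{1-\rho^2}$.

\paragraph{The parameter range.}
For $r\in(0,1)$, set $\eta:=\sqrt r$ and $C:=(\eta+\eta^{-1})/2$, so that $C$ is a decreasing function of $r$. The value $r=r_*$ corresponds to $C=C_*$. The value $r=\omb-1=(1-\sigma)/(1+\sigma)$ corresponds to $C=1/\rho$. Since $1<C_*<1/\rho$, every $r\in[r_*,1)$ exceeds $(1-\sigma)/(1+\sigma)$. This is equivalent to $\gamma>0$.

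Equation \eqref{eq:young} says that $\omega=(1-\eta^2)/(1-\rho\eta)$. The derivative of this function is $2\eta(\rho C-1)/(1-\rho\eta)^2$, which is negative for $r>\omb-1$. Hence \eqref{eq:young} defines a decreasing bijection from $[r_*,1)$ onto $(0,\omega_*]$, and $\omega_*<\omb$. Inserting $\nu=(\rho\eta-r)/(1-\rho\eta)$, we also find
\begin{equation}\label{eq:range}
 r(1+3r)-\nu(3+r)=\frac{4r\eta}{1-\rho\eta}\,\big(2C+\rho-3\rho C^2\big)\ge0,
\end{equation}
because $1<C\le C_*$ and $C_*$ is the positive root of the last factor.

\paragraph{Weighting the two blocks.}
We have $\psi(e)=\psi_1(e_1)+\psi_2(e_2)$, where each $\psi_i$ is convex and nonnegative and vanishes at $0$. Let
\[
 W:=\operatorname{diag}(rI,I),\qquad \psi_W(e):=r\psi_1(e_1)+\psi_2(e_2).
\]
Then \eqref{eq:error} also holds with $(WN,WP,\psi_W)$ in place of $(N,P,\psi)$. We shall apply Lemma~\ref{lem:main} to this triple, with $t=r^2$ and $M=WA$.

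\paragraph{Verification of the criterion.}
Let $z=\ei{\ii\theta}/r$ and $v=(v_1,v_2)\in\HC$. Set
\[
 c:=|\cos(\theta/2)|,\qquad \beta:=\ip{Bv_1}{v_2},\qquad s:=r\|v_1\|^2+\|v_2\|^2 .
\]
By \eqref{eq:NP},
\[
 \ip{W(N-zP)v}{v}=\frac{1+\nu z}{\omega}\,s-\ei{\ii\theta}\bar\beta-\beta .
\]
We multiply by $1-t\bar z=1-r\ei{-\ii\theta}$ and take real parts. The two contributions are
\begin{align*}
 \re\big[(1-r\ei{-\ii\theta})(1+\nu z)\big]&=1-\nu+\frac{\nu-r^2}{r}\,(2c^2-1),\\
 \re\big[(1-r\ei{-\ii\theta})(\ei{\ii\theta}\bar\beta+\beta)\big]&=(1-r)\re\big[(1+\ei{-\ii\theta})\beta\big]\le(1-r)\,\frac{c\rho}{\sqrt r}\,s .
\end{align*}
The last step uses $2\sqrt r\,|\beta|\le\rho s$. Since $\omega\rho\sqrt r=r+\nu$, we obtain
\begin{align*}
 \re\big[(1-t\bar z)\ip{W(N-zP)v}{v}\big]
 &\ge\frac{s}{\omega r}\Big[r(1-\nu)+(\nu-r^2)(2c^2-1)-(r+\nu)(1-r)c\Big]\\
 &=\frac{s\,(1-c)}{\omega r}\Big[(r+\nu)(1-r)-2(\nu-r^2)(1+c)\Big].
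\end{align*}
The last bracket is affine in $c$. It is positive at $c=-1$, and at $c=1$ it equals the left-hand side of \eqref{eq:range}. It is therefore nonnegative on $[0,1]$, which proves \eqref{eq:symbol}.

\paragraph{Return to the energy.}
Write $W=\frac{1+r}2I+\frac{1-r}2\Sigma$ with $\Sigma:=\operatorname{diag}(-I,I)$. For $e\in H$, we have $\ip{Ae}{\Sigma e}=\|e_2\|^2-\|e_1\|^2$. Since $\rho^2+\sigma^2=1$, the Cauchy--Schwarz inequality gives
\[
 2\rho\|e_1\|\|e_2\|+\sigma\,\big|\|e_2\|^2-\|e_1\|^2\big|\le\|e_1\|^2+\|e_2\|^2 .
\]
Thus $\sigma|\ip{Ae}{\Sigma e}|\le\|e\|_A^2$, and so $\ip{WAe}{e}\ge\gamma\|e\|_A^2$. As $\gamma\le r$, the left-hand side of \eqref{eq:main} is at least $\gamma\,\E(e^n)$.

For the right-hand side, the spectrum of $A$ lies in $[1-\rho,1+\rho]$. This gives $\|\Sigma e\|_A\le\frac{1+\rho}{\sigma}\|e\|_A$. Together with $\frac{1-r}{2\sigma}<\frac{1+r}2<1$, it implies $\|We\|_A\le3\|e\|_A$. Using $\psi_W\le\psi$ and \eqref{eq:decay}, we conclude that
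\[
 \gamma\,\E(e^n)\le r^{2n}\Big(2\psi(e^0)+6\|e^0\|_A^2+3\|e^0\|_A\|e^n\|_A\Big)\le18\,r^{2n}\,\E(e^0).
\]

\paragraph{Sharpness.}
Take the matrix of Remark~\ref{rem:onesweep} and $\varphi=0$. By \eqref{eq:young}, the vectors $e^k=(\eta^{2k-1},\eta^{2k})$ are SOR errors. They satisfy $\E(e^n)=r^{2n}\E(e^0)$.
\end{proof}

\section{Test cases for the convergence estimates}\label{sec:tests}

We consider two test cases, both of which can be evaluated in closed form. The first completes the proof of Theorem~\ref{thm:sor}. The second shows the size of the guarantees for a standard application.

\subsection{The periodic chain}\label{sec:ring}

\begin{proof}[Proof of Theorem~\ref{thm:sor}(c)]
Let $m\ge3$ be odd, and define
\[
 (Au)_i:=u_i-\tfrac\rho2(u_{i-1}+u_{i+1}),\qquad\text{with indices modulo }m.
\]
This is a Stieltjes matrix with Jacobi spectral radius $\rho$. We impose $u\ge0$ and choose $b$ such that $u^\star=(1,\dots,1)$.

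We look for errors of the form $e_i^k=z^{km+i}$ with real $z$ and $0<|z|<1$. For such errors, all iterates are positive, so the projection is inactive. When component $i$ is updated in sweep $k$, the most recent errors of its two neighbors are $z^{km+i-1}$ and $z^{(k-1)m+i+1}$. By periodicity, this is also true for $i=1$ and $i=m$. The ansatz therefore solves the iteration if and only if
\[
 z^m(1-\kappa/z)=\kappa z-\nu .
\]

Choose the sign $\tau=\pm1$ such that $r(\omega,\rho)=r_\pm$, and put $z=\tau s^{1/m}$ with $s\in(0,1)$. Since $m$ is odd, the equation becomes
\[
 f_m(s):=s-\tau\kappa s^{1-1/m}-\kappa s^{1/m}+\tau\nu=0 .
\]
By \eqref{eq:rpm}, $f_m(s)$ tends to $(1-\tau\kappa)\big(s-r(\omega,\rho)\big)$ as $m\to\infty$, for each fixed $s\in(0,1)$. Fix $r''$ with $r(\omega,\rho)<r''<1$. For large odd $m$, we have $f_m(r')<0<f_m(r'')$, so $f_m$ has a root $s\in(r',r'')$. The corresponding errors satisfy $e^n=(\tau s)^ne^0$ and $\psi(e^n)=0$. Hence $\E(e^n)=s^{2n}\E(e^0)$.
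\end{proof}

\subsection{The obstacle problem}

Let $A$ be the five-point Laplacian with Dirichlet conditions on a uniform grid of width $h\le1/3$ on the unit square. The term $\varphi$ may encode any one-sided or two-sided obstacle, a friction law, or another pointwise convex potential. Here $\rho=\cos\pi h$, and
\[
 \omb-1=\frac{1-\sin\pi h}{1+\sin\pi h}\le\exp(-2\sin\pi h).
\]
By \eqref{eq:optimal}, the energy error is reduced by a factor $\mathrm{tol}$ as soon as
\[
 n\ge\frac{\log(6/\mathrm{tol})}{2\sin\pi h}.
\]
This holds for every load, obstacle, ordering and feasible initial guess. Strict complementarity is not required. Table~\ref{tab:sweeps} compares the resulting bounds. The same order $h^{-1}\log(6/\mathrm{tol})$ follows for any discretization with a Stieltjes matrix and $1-\rho\ge ch^2$, such as linear finite elements on quasi-uniform nonobtuse meshes.

\begin{table}[!ht]
\centering
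\begin{tabular}{lccc}\toprule
 & $h=1/64$ & $h=1/256$ & $h=1/1024$\\\midrule
$\omega=1$, any ordering (Theorem~\ref{thm:sor}) & $6\,100$ & $98\,000$ & $1\,600\,000$\\
$\omega=\omb$, any ordering (Theorem~\ref{thm:sor}) & $300$ & $1\,200$ & $4\,800$\\
$\omega=\omega_*$, red--black (Theorem~\ref{thm:two}) & $230$ & $920$ & $3\,700$\\\bottomrule
\end{tabular}
\caption{Number of sweeps that guarantees an energy reduction by $10^{-12}$, rounded to two digits. The entries are evaluations of the proved bounds, not measured iteration counts.}\label{tab:sweeps}
\end{table}

\section{Discussion and Conclusions}\label{sec:conclusion}

We have shown that overrelaxation accelerates projected relaxation globally, with no change to the classical algorithm. For Stieltjes matrices in an arbitrary ordering, the worst-case problem is solved completely: the rate is \eqref{eq:r}, the optimal parameter is Young's, and the optimal rate is Kahan's. The constant $6$ is close to optimal as well. For $\omega=1$ and $\rho\to0$, Remark~\ref{rem:onesweep} shows that no constant below $4$ is possible.

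The analysis depends on treating the iteration history as a whole. A single destabilized sweep may gain less than a Gauss--Seidel sweep, but the weighted sum of the tested equations has a sign determined by the field of values. The nonlinearity enters only through convexity. For this reason, the results also apply in Hilbert spaces and to block methods, including alternating minimization of a quadratic energy with nonsmooth convex terms in each block.

Two limitations remain. For two blocks and $\omega>\omega_*$, Theorem~\ref{thm:sor} provides a rate, but we have not determined the exact worst case within this smaller class. In particular, we do not claim that $\omega_*$ is optimal there. Moreover, the coupling between the blocks must be linear. Nonquadratic couplings, such as the one in the overrelaxed Sinkhorn iteration, are not covered.

\begin{thebibliography}{99}\small
\bibitem{Axelsson} O. Axelsson, \emph{Iterative Solution Methods}, Cambridge University Press, 1994.
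\bibitem{BTW} L. Badea, X.-C. Tai, J. Wang, Convergence rate analysis of a multiplicative Schwarz method for variational inequalities, \emph{SIAM J. Numer. Anal.} 41 (2003).
\bibitem{BT} A. Beck, L. Tetruashvili, On the convergence of block coordinate descent type methods, \emph{SIAM J. Optim.} 23 (2013).
\bibitem{Both} J. W. Both, On the rate of convergence of alternating minimization for non-smooth non-strongly convex optimization in Banach spaces, \emph{Optim. Lett.} 16 (2022).
\bibitem{BBRZQ} J. W. Both, N. A. Barnafi, F. A. Radu, P. Zunino, A. Quarteroni, Iterative splitting schemes for a soft material poromechanics model, arXiv:2011.13296 (2020).
\bibitem{CFPP} C. Carstensen, M. Feischl, M. Page, D. Praetorius, Axioms of adaptivity, \emph{Comput. Math. Appl.} 67 (2014).
\bibitem{CP} A. Chambolle, T. Pock, A remark on accelerated block coordinate descent for computing the proximity operators of a sum of convex functions, \emph{SMAI J. Comput. Math.} 1 (2015).
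\bibitem{CPS} R. W. Cottle, J.-S. Pang, R. E. Stone, \emph{The Linear Complementarity Problem}, Academic Press, 1992.
\bibitem{Cryer} C. W. Cryer, The solution of a quadratic programming problem using systematic overrelaxation, \emph{SIAM J. Control} 9 (1971).
\bibitem{Eiermann} M. Eiermann, Fields of values and iterative methods, \emph{Linear Algebra Appl.} 180 (1993).
\bibitem{GLT} R. Glowinski, J.-L. Lions, R. Tr\'emoli\`eres, \emph{Numerical Analysis of Variational Inequalities}, North-Holland, 1981.
\bibitem{GK} C. Gr\"aser, R. Kornhuber, Multigrid methods for obstacle problems, \emph{J. Comput. Math.} 27 (2009).
\bibitem{HWRL} M. Hong, X. Wang, M. Razaviyayn, Z.-Q. Luo, Iteration complexity analysis of block coordinate descent methods, \emph{Math. Program.} 163 (2017).
\bibitem{Kahan} W. Kahan, \emph{Gauss--Seidel Methods of Solving Large Systems of Linear Equations}, PhD thesis, University of Toronto, 1958.
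\bibitem{LRP} L. Lessard, B. Recht, A. Packard, Analysis and design of optimization algorithms via integral quadratic constraints, \emph{SIAM J. Optim.} 26 (2016).
\bibitem{LLN} M. Li, I. Lestas, M. Nagahara, First-order projected algorithms with the same linear convergence rate bounds as their unconstrained counterparts, arXiv:2503.13965 (2025).
\bibitem{LuoTseng} Z.-Q. Luo, P. Tseng, Error bound and convergence analysis of matrix splitting algorithms for the affine variational inequality problem, \emph{SIAM J. Optim.} 2 (1992).
\bibitem{Mangasarian} O. L. Mangasarian, Solution of symmetric linear complementarity problems by iterative methods, \emph{J. Optim. Theory Appl.} 22 (1977).
\bibitem{Pang} J.-S. Pang, On the convergence of a basic iterative method for the implicit complementarity problem, \emph{J. Optim. Theory Appl.} 37 (1982).
\bibitem{Pearcy} C. Pearcy, An elementary proof of the power inequality for the numerical radius, \emph{Michigan Math. J.} 13 (1966).
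\bibitem{SZ} O. Shamir, T. Zhang, Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes, \emph{Proc. ICML} (2013).
\bibitem{Varga} R. S. Varga, \emph{Matrix Iterative Analysis}, 2nd ed., Springer, 2000.
\bibitem{WDH} P. Wilmott, J. Dewynne, S. Howison, \emph{Option Pricing: Mathematical Models and Computation}, Oxford Financial Press, 1993.
\bibitem{XZ} J. Xu, L. Zikatanov, The method of alternating projections and the method of subspace corrections in Hilbert space, \emph{J. Amer. Math. Soc.} 15 (2002).
\bibitem{Young} D. Young, Iterative methods for solving partial difference equations of elliptic type, \emph{Trans. Amer. Math. Soc.} 76 (1954).
\bibitem{ZF} G. Zames, P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968).
\end{thebibliography}

\end{document}
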